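\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\B}{\mathrm B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\centerline{\huge\bf The Critical Drift for Attraction}
\medskip
\centerline{\huge\bf and Expansion in Brownian Flows}
\bigskip\bigskip

{\leftskip=1truecm \rightskip=1truecm \small
\noindent{\slshape\bfseries Summary.}
We study how strong a radial drift has to be in order to give a Brownian flow on $\R^d$ a random attractor, or to make large balls expand. Let $\sigma$ bound the radial volatility, $h$ the mean growth rate of volume elements of dimension at most $d-1$, and $\chi$ their covariation with the radial motion. Then every drift of strength $|\beta|>\beta_*:=\chi+\sigma\sqrt{2h}$ suffices, and balls contract or expand at every rate below $|\beta|-\beta_*$. Threshold and rate are optimal in each dimension $d\ge2$ whenever $h>0$ and $\chi\le\sigma\sqrt{2h}$. A version for Lipschitz coefficients strictly lowers the threshold of Dimitroff and Scheutzow under their own hypotheses. We determine the best threshold for their class up to a factor $4.4$, and exactly in the limit where the Lipschitz constant of the noise tends to zero.
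\par}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

In a stochastic flow, some initial conditions receive an unusually favourable noise over arbitrarily long times. The image of a ball can therefore grow linearly although each single trajectory is diffusive \cite{CSS99,CSS00}. For the same reason, a drift which makes the one-point motion ergodic need not produce a random attractor. A planar example is given in \cite{S08}.

Dimitroff and Scheutzow \cite{DS} proved that a sufficiently strong drift does produce one. Put $n=d-1$. Suppose that the noise is bounded by $\sigma_B$ and has Lipschitz constant $\sigma_L$, and that the drift has one-sided Lipschitz constant $\lambda-n\sigma_L^2/2$. Their threshold can be written as
\begin{equation}\label{beta0}
\beta_0=\sigma_B\Big(n\sigma_L+\sqrt{2n\lambda+n^2\sigma_L^2}\Big).
\end{equation}
An inward radial drift stronger than $\beta_0$ yields an attractor, and an outward one makes large balls expand linearly. The constant comes from the chaining bounds of \cite{S09}. Ling and Scheutzow \cite{LS} extended the theorem to singular drifts and elliptic noise, with thresholds involving unspecified constants. Chemnitz, Engel and Scheutzow \cite{CES} found the critical growth exponent of the shear for a family of planar equations with additive noise. At that exponent the drift is far from one-sided Lipschitz. We know of no earlier improvement of \eqref{beta0} under the hypotheses of \cite{DS}, and of no quantitative lower bound matching its order.

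Theorem \ref{main} replaces $\beta_0$ by $\chi+\sigma\sqrt{2h}$ and gives exponential error bounds. The term $\sigma\sqrt{2h}$ is the speed of a branching Brownian motion whose population grows at rate $h$. The term $\chi$ appears because trajectories which are pushed outwards may also be those which are stretched most. Theorem \ref{optimal} shows that both effects can occur at full strength in the same autonomous flow. Theorem \ref{class} gives two-sided bounds in terms of the constants of \cite{DS}. In that parametrization we do not obtain the exact constant.

Several ideas are borrowed. Counting the small cubes met by the image of a cube is the method of Ruelle's entropy inequality \cite{Ru78}, and an iterated linearization was applied to translation invariant flows in \cite[Theorem 4.2]{S09}. The reduction to boundaries and the one-sided chaining in the starting time come from \cite{S09,DS}. The exponential weights are those of the first moment method for branching random walks \cite{Bi76}. Our examples are horseshoes. Repeatedly selecting a favourable point of a connected set goes back to \cite{CSS99}, and shear is used to renew this choice in \cite{CES}.

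Section \ref{setup} introduces the conditions, Section \ref{results} states the results, and Section \ref{proofs} proves them. Two auxiliary estimates are deferred to the Appendix.

\section{Set-up and preliminaries}\label{setup}

Throughout, $d\ge2$, $n=d-1$, $\hat x=x/|x|$, and $\B_r$ is the closed ball of radius $r$ about $0$. We consider
\begin{equation}\label{sde}
\dd X_t=b(X_t)\dd t+\sum_l V_l(X_t)\dd W^l_t
\end{equation}
with countably many independent Brownian motions. Every Kunita-type equation of \cite{DS} has this form in law, with covariance $a(x,y)=\sum_lV_l(x)V_l(y)^T$. Let $\mathcal A(x,y)=\sum_l(V_l(x)-V_l(y))(V_l(x)-V_l(y))^T$. The conditions of \cite{DS} are the following.

\medskip\noindent{\bf Condition (A1)} {\it The drift is locally Lipschitz and, with $L:=\lambda-n\sigma_L^2/2$, for all $x,y$,}
$$\|\mathcal A(x,y)\|\le\sigma_L^2|x-y|^2,\qquad (x-y)\cdot(b(x)-b(y))\le L|x-y|^2 .$$
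{\bf Condition (A2)} {\it $\|a(x,x)\|\le\sigma_B^2$ for all $x$.}

\medskip\noindent{\bf Condition (A3$^\beta$)} $\limsup_{|x|\to\infty}\hat x\cdot b(x)\le\beta$.

\medskip\noindent{\bf Condition (A3$_\beta$)} $\liminf_{|x|\to\infty}\hat x\cdot b(x)\ge\beta$.

\medskip
Under (A1), equation \eqref{sde} generates a jointly continuous flow $\phi_{s,t}$, $-\infty<s\le t<\infty$, of injective maps with stationary independent increments. Writing $\phi_t=\phi_{0,t}$, we have for all $q\ge1$ and $T>0$
\begin{equation}\label{two}
\E\sup_{t\le T}|\phi_t(x)-\phi_t(y)|^q\le C_{q,T}|x-y|^q .
\end{equation}
See \cite[Sections 2 and 5]{DS} for these facts. We need less than (A2).

\medskip\noindent{\bf Condition (A2$'$)} {\it $\|a(x,x)\|=o(|x|)$, and $\limsup_{|x|\to\infty}\hat x^Ta(x,x)\hat x\le\sigma^2$, where $\sigma>0$.}

\medskip
Next we measure stretching. We use two kinds of positive processes $J$, each satisfying $\dd J=J(\mu\dd t+\sum_l\zeta_l\dd W^l)$. The first is $J_t=|\phi_t(x)-\phi_t(y)|^n$. If $x,y$ denote the current positions, $e=(x-y)/|x-y|$ and $\delta f=(f(x)-f(y))/|x-y|$, then It\^o's formula gives
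\begin{equation}\label{mu1}
\mu=n\,e\cdot\delta b+\frac n2\sum_l\big(|\delta V_l|^2+(n-2)(e\cdot\delta V_l)^2\big),\qquad \zeta_l=n\,e\cdot\delta V_l .
\end{equation}
The second is the volume of a $k$-dimensional parallelepiped transported by $D\phi_t$. If $\Pi$ is the orthogonal projection onto its current span, then
\begin{equation}\label{mu2}
\begin{gathered}
\mu=\tr(\Pi Db)+\frac12\sum_l\Big((\tr\Pi DV_l)^2-\tr\big((\Pi DV_l\Pi)^2\big)+\|(I-\Pi)DV_l\Pi\|_{HS}^2\Big),\\
\zeta_l=\tr(\Pi DV_l).
\end{gathered}
\end{equation}
For given $h,\chi\ge0$ we shall require
\begin{equation}\label{G}
\limsup\mu\le h,\qquad \limsup\Big|\sum_l\zeta_l\;\hat x\cdot V_l(x)\Big|\le\chi .
\end{equation}

\noindent{\bf Condition (G1)} {\it \eqref{G} holds for \eqref{mu1} as $|x|\to\infty$ and $|x-y|\to0$.}

\medskip\noindent{\bf Condition (G2)} {\it $Db$ and the $\ell^2$-valued map $(DV_l)_l$ are bounded and Lipschitz, and \eqref{G} holds for \eqref{mu2} as $|x|\to\infty$, uniformly over all $\Pi$ of rank $1,\dots,n$.}

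\medskip
We use two standard facts from \cite[Chapter 4]{Ku90}. Under (G2), for all $q$ and $T$,
\begin{equation}\label{der}
\sup_x\E\|D\phi_T(x)\|^q<\infty,\qquad \E\|D\phi_T(x)-D\phi_T(y)\|^q\le C_{q,T}|x-y|^q .
\end{equation}
If the coefficients are smooth, their derivatives of all positive orders are bounded, and $a$ is bounded, then $\phi$ consists of diffeomorphisms. The inverse flow, run backwards in time, then solves
\begin{equation}\label{inverse}
\dd X=\Big(-b+\sum_lDV_l\,V_l\Big)(X)\dd t-\sum_lV_l(X)\dd\hat W^l
\end{equation}
with the time-reversed Brownian motions $\hat W^l$.

Finally, by \emph{Kolmogorov's bound} we mean the following. Let $f$ be a continuous random map from a $k$-dimensional cube of side $\ell$ to a normed space. If $\E|f(x)-f(y)|^q\le K|x-y|^q$ for some $q>k$, then the diameter of its range has $q$-th moment at most $C(q,k)K\ell^q$ \cite[Lemma 2.1]{S09}. By normalization this holds under any finite measure.

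\subsection{Attractors}

As in \cite{DS}, we identify $\phi$ with the associated random dynamical system. An \emph{attractor} is a strictly invariant random compact set $A$ such that $\sup_{x\in K}\operatorname{dist}(\phi_{-t,0}(x),A)\to0$ almost surely for each bounded set $K$. For a \emph{weak attractor} the convergence is in probability. An attractor exists if some random ball almost surely contains $\phi_{-t,0}(K)$ for each bounded $K$ and all sufficiently large $t$ \cite[Theorem 3.11]{CF94}.

\section{Main Results}\label{results}

\begin{theo}\label{main}
Assume {\rm(A1)} with arbitrary constants, {\rm(A2$'$)}, and either {\rm(G1)} or {\rm(G2)}. Put
$$\beta_*:=\chi+\sigma\sqrt{2h}.$$
Let $|\beta|>\beta_*$ and $0\le\gamma<|\beta|-\beta_*$. Let $\vartheta>0$ satisfy
\begin{equation}\label{theta}
\tfrac12\sigma^2\vartheta^2-(|\beta|-\chi-\gamma)\vartheta+h<0 ;
\end{equation}
one such choice is $\vartheta=(|\beta|-\chi-\gamma)/\sigma^2$. Then there is $C$ such that the following holds for all $r>0$.
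\begin{itemize}
\item[\rm a)] If $\beta<0$ and {\rm(A3$^\beta$)} holds, then
$$\P\big\{\B_{\gamma t}\subseteq\phi_{-t,0}^{-1}(\B_r)\text{ for all }t\ge0\big\}\ge1-C\ee^{-\vartheta r}.$$
Moreover, $\phi$ has an attractor $A$, and $\P\{A\not\subseteq\B_r\}\le C\ee^{-\vartheta r}$.
\item[\rm b)] If $\beta>0$ and {\rm(A3$_\beta$)} holds, then
$$\P\big\{\B_{\gamma t}\subseteq\phi_{0,t}(\B_r)\text{ for all }t\ge0\big\}\ge1-C\ee^{-\vartheta r}.$$
\end{itemize}
\end{theo}

\begin{coro}\label{cor}
Under {\rm(A1)} and {\rm(A2)}, with $\lambda\ge0$ and $\sigma_L>0$, Theorem \ref{main} applies with threshold
$$\beta_1:=\sigma_B\Big(n\sigma_L+\sqrt{2n\lambda+n(n-1)\sigma_L^2}\Big)<\beta_0 .$$
\end{coro}

Indeed, in \eqref{mu1} we have $\sum_l(e\cdot\delta V_l)^2\le\sigma_L^2$ and $\sum_l(|\delta V_l|^2-(e\cdot\delta V_l)^2)\le n\sigma_L^2$. So (G1) holds with $h=n\lambda+n(n-1)\sigma_L^2/2$ and $\chi=n\sigma_B\sigma_L$, and we can take $\sigma=\sigma_B$.

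\begin{theo}\label{optimal}
Let $d\ge2$, $\sigma,h>0$, $0\le\chi\le\sigma\sqrt{2h}$, $\beta\ne0$ and $\gamma>\max\{0,|\beta|-\beta_*\}$. There is an equation \eqref{sde} with smooth coefficients and bounded volatility which satisfies {\rm(A1)} for some constants, {\rm(A2$'$)}, {\rm(G2)} and $\lim_{|x|\to\infty}\hat x\cdot b(x)=\beta$, and which has the following properties.
\begin{itemize}
\item[\rm a)] For every $r$, the first probability in Theorem \ref{main}\,a) (if $\beta<0$), or the probability in Theorem \ref{main}\,b) (if $\beta>0$), is at most $1/2$.
\item[\rm b)] If $-\beta_*<\beta<0$, there is no weak attractor.
\end{itemize}
If $d=2$ or $\chi=0$, the same is true with {\rm(G1)} in place of {\rm(G2)}.
\end{theo}

Let $\beta_c=\beta_c(d,\sigma_B,\sigma_L,L)$ be the infimum of all $c\ge0$ such that every flow satisfying (A1), (A2) and (A3$^{-c}$) with these constants has an attractor. This is the best possible attractor threshold for the class of \cite{DS}.

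\begin{theo}\label{class}
For $\sigma_B,\sigma_L,L>0$,
$$\max\Big\{\sigma_L+\sqrt{2nL},\ \frac{n\sigma_L}{\sqrt3}\Big\}\le\frac{\beta_c}{\sigma_B}\le n\sigma_L+\sqrt{2nL+n(2n-1)\sigma_L^2}.$$
The ratio of the two bounds is at most $\sqrt3+\sqrt7<4.4$, and at most $2$ if $d=2$. Moreover, $\beta_c\to\sigma_B\sqrt{2(d-1)L}$ as $\sigma_L\to0$.
\end{theo}

\noindent{\bf Remark.}
For large $d$, Corollary \ref{cor} changes $\beta_0$ only by a term of lower order. By Theorem \ref{class}, at most a constant factor is left to gain under (A1) and (A2) alone. Condition (G2) can give considerably more. Suppose that the coefficients have the regularity required there and that $a(x,y)$ is an even function of $x-y$, as for isotropic noise. Then $\sum_lV_l^i\partial_jV_l^k=0$, and the first two terms in the sum in \eqref{mu2} cancel after summation over $l$. Hence we can take $\chi=0$ and $h=\max_{0\le k\le n}\big(kL+\frac12k(d-k)\sigma_L^2\big)$. For $L=0$ this gives $\beta_*\le\frac d2\sigma_B\sigma_L$, whereas $\beta_0=(1+\sqrt2)(d-1)\sigma_B\sigma_L$.

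The restriction $\chi\le\sigma\sqrt{2h}$ is satisfied by the constants of Corollary \ref{cor} whenever $L\ge0$. If $L<0$, then (A3$^\beta$) holds for every $\beta$, so there is no threshold to find. We do not determine the exact value of $\beta_c$. We also do not decide optimality for $\chi>\sigma\sqrt{2h}$, optimality under (G1) when $d\ge3$ and $\chi>0$, or the boundary cases $|\beta|=\beta_*$ and $\gamma=|\beta|-\beta_*$.

\section{Proofs}\label{proofs}

We begin with an outline. For Theorem \ref{main} we cover space by a fixed fine grid. The children of a cube are the cubes met by the image of its boundary after a fixed time $T$. We give each cube an exponential weight and show that, far from the origin, the expected weight of the children is smaller than that of the parent. The number of children and their position are estimated in a single expectation.

For the examples we stretch $m$ tangential directions at rate $L$. This creates exponentially many trajectories with nearly independent radial noise, and the best of them gains radial distance at rate about $\sigma\sqrt{2mL}$. Correlating the radial noise with the stretching adds a second gain. A contraction and a weak shear then turn the radial extent of the image into tangential extent, so that the choice can be repeated. To keep the equation autonomous, one tangential coordinate also serves as a clock, and the whole construction is wound along a spiral.

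\subsection{Proof of Theorem \ref{main}}

Put $\theta=\vartheta$ in case a) and $\theta=-\vartheta$ in case b). Let
$$\rho(x)=\sqrt{1+|x|^2},\qquad Z_t(x)=\exp\{\theta(\rho(\phi_t(x))-\rho(x))\}.$$
By It\^o's formula, $\theta\rho(X_t)$ has bounded volatility and a continuous drift $f(X_t)$ with $\limsup_{|x|\to\infty}f(x)\le-\vartheta|\beta|$. In particular $f$ is bounded above, so $\sup_x\E\sup_{t\le T}Z_t(x)^q<\infty$ for all $q\ge1$. Also
\begin{equation}\label{Zdiff}
|Z_t(x)-Z_t(y)|\le\vartheta\big(|\phi_t(x)-\phi_t(y)|+|x-y|\big)\big(Z_t(x)+Z_t(y)\big).
\end{equation}
By \eqref{two}, \eqref{Zdiff} and Kolmogorov's bound, all cubes $Q$ of side $\ell\le1$ satisfy
\begin{equation}\label{apriori}
\E\sup_{t\le T}(\diam\phi_t(Q))^q\le C_{q,T}\,\ell^q,\qquad \E\sup_{t\le T}\sup_{x\in Q}Z_t(x)^q\le C_{q,T}.
\end{equation}
Using \eqref{theta}, fix $\Lambda$ with
$$h+\vartheta(\chi-|\beta|)+\tfrac12\sigma^2\vartheta^2<\Lambda<-\vartheta\gamma .$$

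\begin{lemma}\label{weighted}
There is $p>n$ such that, for every $T>0$,
$$\limsup\E[Z_T(x)J_T]\le\ee^{\Lambda T}$$
in each of the following cases:
\begin{itemize}
\item[\rm(i)] $J\equiv1$ and $|x|\to\infty$;
\item[\rm(ii)] {\rm(G1)} holds, $J_t=(|\phi_t(x)-\phi_t(y)|/|x-y|)^p$, $|x|\to\infty$ and $|x-y|\to0$;
\item[\rm(iii)] {\rm(G2)} holds, $J_t$ is the volume of the image under $D\phi_t(x)$ of a unit cube of dimension $k\le n$, and $|x|\to\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
The drift of $ZJ$, divided by $ZJ$, equals
$$f+\frac{\theta^2}2\sum_l(\nabla\rho\cdot V_l)^2+\mu+\theta\sum_l\zeta_l\,\nabla\rho\cdot V_l .$$
In case (ii), $\zeta_l$ is to be replaced by $\frac pn\zeta_l$, and $\mu$ by $\frac pn\mu+\frac p{2n}(\frac pn-1)\sum_l\zeta_l^2$, where $\sum_l\zeta_l^2\le n^2\sigma_L^2$. Take $p$ close to $n$. Then there are $R_1$ and $\delta_1>0$ such that the displayed expression is at most $\Lambda$ until the first time $\tau$ at which $|\phi_t(x)|\le R_1$ or, in case (ii), $|\phi_t(x)-\phi_t(y)|\ge\delta_1$. By the supermartingale property, $\E[Z_TJ_T;\tau>T]\le\ee^{\Lambda T}$.

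Since $J_T$ is uniformly bounded in $L^2$, it remains to show that $\E[Z_T^2;\tau\le T]\to0$. The probability of separating to distance $\delta_1$ tends to zero by \eqref{two}, and H\"older's inequality disposes of this event. Consider the event that $\B_{R_1}$ is reached before time $T$. If $\theta>0$, the strong Markov property bounds its contribution by $C\ee^{-2\vartheta\rho(x)}$. If $\theta<0$, then $\sup_{t\le T}Z_t\ge c\,\ee^{\vartheta\rho(x)}$ on this event. Its probability therefore tends to zero, and H\"older's inequality applies again.
\end{proof}

Consider the grid of closed cubes of side $\eps\le1$. Let $x_Q$ be the centre of $Q$ and $w(Q)=\ee^{\theta\rho(x_Q)}$. The \emph{children} of $Q$ under a map are the grid cubes which meet the image of $\partial Q$.

\begin{propo}\label{sub}
There are $T,\eps,R,C>0$ and $\kappa<1$ such that the expected total weight of the children of $Q$ under $\phi_T$ is at most $Cw(Q)$ for every $Q$, and at most $\kappa\ee^{-\vartheta\gamma T}w(Q)$ if $|x_Q|>R$.
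\end{propo}

\begin{proof}
Let $\mathcal N$ be the number of children, $Z=Z_T(x_Q)$ and $Z^*=\sup_QZ_T$. In this proof, constants $C_0$ do not depend on $T$, $\eps$ or $Q$. The total weight is at most $C_0w(Q)Z^*\mathcal N$. We have $\mathcal N\le(2+\eps^{-1}\diam\phi_T(Q))^d$. So by \eqref{apriori}, for fixed $T$, all moments of $Z^*\mathcal N$ are bounded uniformly in $Q$ and $\eps$. This proves the first assertion. It also allows us to discard events whose probability tends to zero with $\eps$, uniformly in $Q$.

One such event is $\{\diam\phi_T(Q)>1\}$, and outside it $Z^*\le C_0Z$. It thus suffices to show that
\begin{equation}\label{count}
\limsup_{\eps\to0,\ |x_Q|\to\infty}\E[Z\mathcal N]\le C_0\ee^{\Lambda T}.
\end{equation}
Since $\Lambda<-\vartheta\gamma$, we can then choose first $T$, and afterwards $\eps$ and $R$.

Assume (G1). For $y,y'\in Q$, replacing $Z$ by $Z_T(y)$ changes $\E[Z|\phi_T(y)-\phi_T(y')|^p]$ by at most $C_T\eps|y-y'|^p$, by \eqref{two} and \eqref{Zdiff}. For small $\eps$ and large $|x_Q|$, Lemma \ref{weighted} therefore gives
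$$\E\big[Z|\phi_T(y)-\phi_T(y')|^p\big]\le2\ee^{\Lambda T}|y-y'|^p .$$
Call a dyadic subcube $\Gamma$ of a face of $Q$ \emph{large} if $\diam\phi_T(\Gamma)>\eps$. If $\Gamma$ has side $2^{-j}\eps$, then Kolmogorov's bound for the measure $Z\dd\P$ yields $\E[Z;\Gamma\text{ large}]\le C_0\ee^{\Lambda T}2^{-jp}$. By continuity, the maximal subcubes which are not large cover the face. Their number is at most $1$ plus $2^n$ times the number of large subcubes, and the image of each meets at most $3^d$ grid cubes. As $\sum_j2^{jn-jp}<\infty$, we obtain \eqref{count}.

Assume (G2). By \eqref{der} and Kolmogorov's bound, we may discard the event that $\|D\phi_T(y)-D\phi_T(x_Q)\|>1$ for some $y\in Q$. The image of a face then lies within distance $\sqrt d\,\eps$ of its image under the affine approximation of $\phi_T$ at $x_Q$. Let $s_1,\dots,s_n$ be the singular values of the restriction of $D\phi_T(x_Q)$ to the face. The image meets at most $C_0\prod_i(1+s_i)$ grid cubes, and
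$$\prod_{i=1}^n(1+s_i)\le C_0\Big(1+\sum_{k=1}^n\ \sum_{i_1<\dots<i_k}\big|D\phi_T(x_Q)e_{i_1}\wedge\dots\wedge D\phi_T(x_Q)e_{i_k}\big|\Big),$$
where $(e_i)$ is the standard basis. Lemma \ref{weighted} gives \eqref{count}.
\end{proof}

Fix these constants. Call $Q$ \emph{far} if $|x_Q|>R$ and \emph{near} otherwise. We use two topological facts about a cube or ball $K$.

First, if $F:K\to\R^d$ is continuous and injective, then $\partial F(K)\subseteq F(\partial K)$ by invariance of domain. So $|F|$ attains its maximum on $\partial K$. It also attains its minimum there if $0\notin F(K)$.

Second, let $(F_t)$ be a continuous family of such maps with $0\notin F_t(\partial K)$ for all $t$. Then whether $0\in F_t(K)$ does not depend on $t$. Indeed, the Brouwer degree is constant in $t$, and it equals $\pm1$ if $0\in F_t(K)$ and $0$ otherwise.

\begin{proof}[Proof of Theorem \ref{main}\,a)]
For $j\ge0$ let
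$$r_j=R\vee\sup\{|\phi_{-t,-jT}(x)|:\ jT\le t\le(j+1)T,\ |x|\le\gamma t\}.$$
This variable is independent of the flow after time $-jT$. By Lemma \ref{start}, the cubes meeting $\B_{r_j}$ have expected total weight at most $C(1+j)^{2d}\ee^{\vartheta\gamma jT}$.

A \emph{chain} is a sequence $(Q_j,\dots,Q_0)$ in which $Q_{i-1}$ is a child of $Q_i$ under $\phi_{-iT,-(i-1)T}$. Let $\Sigma_j$ be the sum of $w(Q_0)$ over all chains such that $Q_j$ meets $\B_{r_j}$ and $Q_{j-1},\dots,Q_1$ are far. Successive conditioning and Proposition \ref{sub} give $\E\Sigma_j\le C(1+j)^{2d}\kappa^j$.

Let $Q_j$ meet $\B_{r_j}$. Applying the first topological fact $j$ times, we find a chain starting with $Q_j$ such that
$$\max_{Q_j}|\phi_{-jT,0}|\le\max_{x\in Q_0}|x| .$$
If it contains a near cube $Q_i$ with $i\ge1$, keep only $(Q_i,\dots,Q_0)$ for the smallest such $i$. In either case $w(Q_0)$ is a term of some $\Sigma_i$. Hence $R^*:=\sup_{t\ge0}\sup_{|x|\le\gamma t}|\phi_{-t,0}(x)|$ satisfies
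$$\E\,\ee^{\vartheta R^*}\le C\sum_j\E\Sigma_j<\infty ,$$
which proves the first assertion.

As \eqref{theta} is strict, we may assume $\gamma>0$. Then $\B_{R^*}$ absorbs every bounded set, so there is an attractor $A$. By invariance and stationarity, $\P\{A\not\subseteq\B_r\}\le\P\{R^*>r\}+\P\{A\not\subseteq\B_{\gamma t}\}$. Now let $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,b)]
Let $r\ge1$. Generation $0$ consists of the cubes meeting $\partial\B_r$. Generation $j+1$ consists of the children under $\phi_{jT,(j+1)T}$ of the far cubes of generation $j$. The expected weight of generation $j$ is at most $Cr^n\ee^{-\vartheta r}\kappa^j\ee^{-\vartheta\gamma jT}$.

Call a cube $Q$ of generation $j$ \emph{bad} if $|\phi_{jT,t}(x)|\le R+\gamma(j+1)T$ for some $x\in Q$ and $t\in[jT,(j+1)T]$. Near cubes are bad. By \eqref{apriori} and Markov's inequality, the conditional probability that $Q$ is bad, given the flow up to time $jT$, is at most $Cw(Q)\ee^{\vartheta\gamma jT}$. So the probability that there is a bad cube is at most $Cr^n\ee^{-\vartheta r}$.

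Suppose there is none, and fix an integer $k\ge0$. We claim that each cube $Q$ of generation $j\le k$ satisfies $|\phi_{jT,t}(x)|>\gamma t$ for all $x\in Q$ and $t\in[jT,(k+1)T]$. For $j=k$ this holds because $Q$ is not bad. If it holds for generation $j+1$, then it holds for $x\in\partial Q$. The second topological fact shows that $0\notin\phi_{jT,t}(Q)$, and the first extends the inequality to all of $Q$. This proves the claim.

Thus $\phi_t(\partial\B_r)$ misses $\B_{\gamma t}$ for all $t$. The same two facts give $0\in\phi_t(\B_r)$ and then, since $\B_{\gamma t}$ is connected, $\B_{\gamma t}\subseteq\phi_t(\B_r)$. The factor $r^n$ is removed by starting with a slightly larger $\vartheta$.
\end{proof}

\subsection{Construction of the examples}

Let $F\in C_c^\infty(\R)$ with $\int F'^2=1$. Let $F_l(y)$ be the coefficients of $F(y-\cdot)$ in an orthonormal basis of $L^2(\R)$. By Parseval's identity,
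\begin{equation}\label{parseval}
\sum_lF_l'^2=1,\qquad\sum_lF_lF_l'=\sum_lF_l'F_l''=0,\qquad\sum_lF_lF_l''=-1 .
\end{equation}
Likewise $\sum_lF_l^2=\int F^2$ and $\sum_lF_l''^2=\int F''^2$. Also $\sum_lF_l'(y)F_l'(\bar y)=0$ once $|y-\bar y|$ exceeds the diameter of the support of $F$.

\begin{propo}\label{model}
Let $F$ be as above, $1\le m\le n$, $L,\sigma,\eps>0$, $s\ge0$ and $\beta\ne0$. Let
$$\sigma s<v<\sigma\big(s+\sqrt{2mL}\big),\qquad \nu:=v-|\beta|\ne0 .$$
There are smooth coefficients $b,V_l$, with $a$ and all derivatives of positive order bounded, which have the following properties.
\begin{itemize}
\item[\rm(i)] $\hat X\cdot b(X)\to\beta$ as $|X|\to\infty$.
\item[\rm(ii)] At each point $X$ there are an orthonormal basis $e_0,\dots,e_n$, an index $1\le j\le m$, numbers $g\in[0,1]$, $y\in\R$, $\alpha_1,\dots,\alpha_m\le L$, and a matrix $E$ with $\|E\|\le\eps$, such that
\begin{gather*}
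V_l\approx g\big(\sigma F_l'(y)e_0+sF_l(y)e_j\big),\qquad DV_l\approx g\big(\sigma F_l''(y)e_0+sF_l'(y)e_j\big)e_j^T,\\
Db\approx\sum_{p\le m}\alpha_pe_pe_p^T+E,\qquad e_0\approx\pm\hat X\quad(X\ne0).
\end{gather*}
The errors, taken in $\ell^2$ with respect to $l$, are at most $\eps$ everywhere and tend to zero as $|X|\to\infty$.
\item[\rm(iii)] There are increasing times $t_i$ with $|t_i|\to\infty$, indexed by $i\ge i_0$ if $\beta\nu<0$ and by $i\le-i_0$ if $\beta\nu>0$, such that the following event has probability at least $1/2$. For all $i<i'$, some trajectory $X$ of the flow satisfies $\big||X_t|-|\nu t|\big|\le|t|^{1/2}$ at both $t=t_i$ and $t=t_{i'}$.
\end{itemize}
\end{propo}

\begin{proof}
Choose $c_0<\sqrt{2mL}$ and $\delta>0$ with
\begin{equation}\label{delta}
v-\sigma s+2\delta(v+1)<\sigma c_0 .
\end{equation}
The index $i$ has the sign prescribed in (iii), and $|i|$ is large. All asymptotic statements refer to $|i|\to\infty$.

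\medskip\noindent{\it Step 1: the schedule.}
Define $T_i$ by $\ee^{mL(1+\delta)T_i}=|i|^{1/100}$. Round $i$ is a time interval $[t_i,t_{i+1}]$, where $t_i$ has the sign of $i$. It consists of three consecutive phases: \emph{stretching}, of length $(1+\delta)T_i$; \emph{contraction}, of length $\delta T_i$; and \emph{shear}, of length $1$. Thus $|t_i|\asymp|i|\log|i|$. The \emph{active} index of round $i$ is the $j=j(i)\in\{1,\dots,m\}$ congruent to $i$ modulo $m$.

Define rates $\alpha_1(t),\dots,\alpha_m(t)$ as follows. During stretching all equal $L$. During contraction the active one equals $-A_i$ and the others vanish. During shear all vanish. Smooth them by multiplying, in each of the first two phases, by a $[0,1]$-valued function which vanishes near the ends of the phase and equals $1$ at distance at least $1$ from them. The number $A_i$ is determined by
\begin{equation}\label{balance}
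\int_{t_{i+1-m}}^{t_{i+1}}\alpha_{j(i)}(t)\dd t=\frac1{10}\log\frac{|i+1|}{|i+1-m|}.
\end{equation}
It converges to $mL(1+\delta)/\delta$.

Let $I_i$ be the interval of length $T_i$ ending $3$ time units before the end of the stretching phase. Let $g_i(t)\in[0,1]$ equal $1$ within distance $1/4$ of $I_i$ and $0$ beyond distance $1/2$. Let $\psi_i(t)\in[0,2]$ be supported in the interior of the shear phase and have integral $1$. All these functions are chosen smooth, with each derivative bounded uniformly in $i$.

Put $S_p(t)=\exp\int_{t'}^t\alpha_p$, where $t'\le t$ is the most recent end of a round in which $p$ was active. In round $i$ we have $S_p\le C|i|^{1/100}$. For the active index, $S_j\asymp\ee^{mL(1+\delta)T_i}$ at the end of stretching, and $S_j=1+o(1)$ during shear.

Finally, let the \emph{clock} $Y$ solve $\ddot Y=\alpha_1\dot Y$, with $\dot Y(t_{i+1})=|i+1|^{1/10}$ whenever $j(i)=1$. This is consistent by \eqref{balance}. In round $i$,
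$$\tfrac12|i|^{1/10}\le\dot Y\le|i|^{1/8}.$$

\noindent{\it Step 2: an autonomous flat system.}
Use coordinates $(x,y_1,\dots,y_n)$ with basis $e_0,\dots,e_n$, and put $u=Y^{-1}(y_1)$. Fix a smooth bounded function $\tau$ with $\tau(y)=y$ on $[-1,1]$, $0\le\tau'\le1$, and $\tau'$ compactly supported. Set
$$\tau_i(y)=|i|^{1/50}\tau(|i|^{-1/50}y),\qquad x_i(u)=\nu t_{i+1}+|\beta|(t_{i+1}-u),\qquad\eps'=\eps/6 .$$
For $u$ in round $i$, with $j=j(i)$, define
\begin{align*}
\tilde b&=-|\beta|e_0+\dot Y(u)e_1+\sum_{p=2}^m\alpha_p(u)\tau_i(y_p)e_p+3\psi_i(u)\sin\big(\eps'(x-x_i(u))\big)e_j,\\
\tilde V_l&=g_i(u)\big(\sigma F_l'(y_j)e_0+sF_l(y_j)e_j\big).
\end{align*}
The definitions join smoothly at the ends of the rounds. For the remaining values of $y_1$, continue with constant drift and no noise.

We have $\partial_{y_1}\dot Y(u)=\alpha_1(u)$. Every other first derivative which passes through $u$ is $O(|i|^{1/50-1/10})$. Hence all derivatives of positive order are bounded, and the first three formulas of (ii) hold for the flat coefficients, with errors tending to zero as $|u|\to\infty$. The matrix $E$ is the $x$-derivative of the shear term.

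\medskip\noindent{\it Step 3: pulling back curves.}
At time $t$ put $\eta_1=y_1-Y(t)$, and $\eta_p=y_p$ for $p\ge2$. Let $m_p(i)\in\{0,\dots,m-1\}$ be the number of rounds completed, at time $t_i$, since the end of the last round in which $p$ was active. Define the box $\mathcal C_i$ at time $t_i$ by
$$|x-\nu t_i|\le\frac\pi{2\eps'},\qquad|\eta_p|\le2^{-m_p(i)}S_p(t_i)\quad(p\le m),\qquad\eta_p=0\quad(p>m).$$
A \emph{crossing} is a curve in $\mathcal C_i$ joining its two faces of constant $x$. Write $T=T_i$, $I=I_i$ and $j=j(i)$.

\smallskip\noindent{\it Claim. Outside an event of probability $O(|i|^{-q})$ for every $q$, the preimage under the flat flow of every crossing of $\mathcal C_{i+1}$ contains a crossing of $\mathcal C_i$. Along the trajectories starting from the latter, $|x-\nu t|\le CT^2$ and $|\eta_p|\le|i|^{1/50}$ throughout the round.}

\smallskip
We follow trajectories backwards from time $t_{i+1}$ as long as all $|\eta_p|\le|i|^{1/50}$. The bounds obtained below are $O(|i|^{1/100})$, so by continuity this restriction never takes effect. It implies $|u-t|=O(|i|^{-2/25})$. Note that
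$$\eta_1=\int_t^u\dot Y,\qquad\dot Y(u)-\dot Y(t)=\int_t^u\alpha_1\dot Y .$$
Apart from the noise, the forward equations are therefore $\dot x=-|\beta|$, $\dot\eta_p=0$ for $p>m$, and, for $p\le m$,
\begin{equation}\label{ode}
\dot\eta_p=\big(\alpha_p(t)+O(|i|^{-2/25})\big)\eta_p+\mathbf 1_{\{p=j\}}\,3\psi_i(u)\sin\big(\eps'(x-x_i(u))\big).
\end{equation}
The noise acts only on $x$ and $\eta_j$, and only within distance $1$ of $I$. For inactive $p$, the ratio $\eta_p/S_p$ thus changes by a factor $1+o(1)$ during the round. Since $m_p(i)=m_p(i+1)-1$, the bound required in $\mathcal C_i$ follows.

We now specify two events. By \eqref{inverse}, the backward flow solves $\dd X=-\tilde b(X)\dd t'+\dd\mathcal M$ in backward time $t'$. The drift and the diffusion coefficient of $\mathcal M$ are bounded and Lipschitz functions of $X$, uniformly in $i$. Start this flow at one of the times $\max I+1$, $\min I$, or $\max I-k\in I$ with $k=0,1,\dots$. The first event is that, for each of these times and all starting points with $|x-\nu t|\le|i|$ and $|\eta|\le|i|$,
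\begin{equation}\label{E1}
|\mathcal M|\le\delta T\quad\text{during one unit of backward time.}
\end{equation}
To bound its failure probability, cover the starting points by $O(|i|^{2d})$ cubes of side $1/|i|$. At a centre, $\sup|\mathcal M|$ exceeds $\delta T-1$ with probability at most $C\ee^{-cT^2}$. By Kolmogorov's bound, the oscillation of $\mathcal M$ over a cube exceeds $1$ with probability $O(|i|^{-q})$ for every $q$. As $T\asymp\log|i|$, a union bound suffices.

During $I$ we have $g_i(u)=1$, and the rates equal $L$ between $t$ and $u$. By \eqref{parseval}, $\sum_lD\tilde V_l\tilde V_l=-\sigma se_0$. So during $I$ the backward equations are exactly
$$\dd x=(|\beta|-\sigma s)\dd t'-\sigma\sum_lF_l'(y_j)\dd\hat W^l,\qquad\dd\eta_j=-L\eta_j\dd t'-s\sum_lF_l(y_j)\dd\hat W^l .$$
For $j=1$, the deterministic shift $y_1=Y(t)+\eta_1$ does not change the covariance, and hence not the law, of the driving field. The increments of $x$ and $\eta_j$ over $I$ thus depend only on the starting value of $\eta_j$, and Lemma \ref{tournament} applies with $H=mL$ and $H'=mL(1+\delta/2)$. The second event is that there are two starting values $z_\pm\in[0,\ee^{H'T}]$ for which the martingale part of the increment of $x$ is at least $\sigma c_0T$ and at most $-\sigma c_0T$, respectively.

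Assume both events, and take a crossing of $\mathcal C_{i+1}$. On it $|\eta_j|\le1$. During the shear phase $x-x_i(t)$ is constant, and at the two ends of the crossing the sine in \eqref{ode} equals $\pm1+o(1)$. At the beginning of this phase, the values of $\eta_j$ on the pulled-back curve therefore cover $[-1,1]$ and lie in $[-5,5]$.

Continue back to time $\max I$. By \eqref{ode} and \eqref{E1}, these values are multiplied by $(1+o(1))S_j(\max I)$, up to an additive error $O(T)$. Since $S_j(\max I)\asymp\ee^{mL(1+\delta)T}$, they cover $[0,\ee^{H'T}]$. Keep a subcurve on which $\eta_j$ has exactly this range.

At time $\min I-1$, all its points satisfy, by \eqref{E1} and variation of constants,
$$|\eta_j|\le C\big(\ee^{(H'-L)T}+T\big).$$
This is $o(S_j)$, because $S_j\asymp\ee^{(mL(1+\delta)-L)T}$ at that time. By \eqref{ode}, $|\eta_j|\le2^{-m}S_j$ at time $t_i$.

The subcurve contains points corresponding to $z_+$ and $z_-$. Recall that $\nu+|\beta|=v$. Apart from the martingale part over $I$, the value of $x-\nu t_i$ at time $t_i$ is
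$$v(1+2\delta)T-\sigma sT,$$
with an error of at most $2\delta T+O(1)$ which includes the two unit intervals adjacent to $I$. By \eqref{delta} and $v>\sigma s$, one of the two points has $x-\nu t_i\ge cT$ and the other has $x-\nu t_i\le-cT$, for some $c>0$. A further subcurve is therefore a crossing of $\mathcal C_i$. Summing \eqref{E1} over $O(T)$ intervals gives $|x-\nu t|\le CT^2$. This proves the Claim.

For large $i_0$, the conclusion of the Claim holds for all $|i|\ge i_0$ with probability at least $1/2$. Pulling back a crossing of $\mathcal C_{i'}$ repeatedly, we obtain for all $i<i'$ a trajectory from $\mathcal C_i$ to $\mathcal C_{i'}$ which obeys the bounds of the Claim.

\medskip\noindent{\it Step 4: winding along a spiral.}
Let $y'=(y_2,\dots,y_n)$ and let $U$ be large. With $u$ of the same sign as $i$, consider the tubes
$$\mathcal U_k=\big\{|x-\nu u|<k|u|^{1/4},\ |y'|<k|u|^{1/4},\ |u|>2U/k\big\},\qquad k=1,2 .$$
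By the choice of the sign of $i$, we have $x>0$ on $\mathcal U_2$ if $\beta<0$, and $x<0$ if $\beta>0$. Let $\Theta'(y_1)=1/|\nu u|$, and define
$$\Phi(x,y_1,y')=\big(|x|\cos\Theta(y_1),\ |x|\sin\Theta(y_1),\ y'\big).$$
On $\mathcal U_2$, $D\Phi$ is within $O(|u|^{-3/4})$ of an orthogonal matrix, and all higher derivatives of $\Phi$ are $O(1/|u|)$.

The map $\Phi$ is injective on $\mathcal U_2$. Indeed, two points with the same image have the same $x$ and $y'$. Their values of $u$ then differ by $O(|u|^{1/4})$, and their values of $\Theta$ by $O(|u|^{1/4+1/8-1})<2\pi$. So they have the same $y_1$.

Choose a smooth cutoff $\kappa$ with values in $[0,1]$, equal to $1$ on $\mathcal U_1$, supported in $\mathcal U_2$, and with derivatives $O(|u|^{-1/4})$. Put $b_0(X)=\beta X/\sqrt{U^2+|X|^2}$. On $\Phi(\mathcal U_2)$ define
$$V_l=\kappa\,D\Phi\,\tilde V_l,\qquad b=\kappa\Big(D\Phi\,\tilde b+\frac12\sum_lD^2\Phi(\tilde V_l,\tilde V_l)\Big)+(1-\kappa)b_0 ,$$
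and elsewhere let $V_l=0$ and $b=b_0$.

The flat coefficients are $O(|u|^{1/8})$. Terms containing a derivative of $\kappa$, or a higher derivative of $\Phi$, are therefore $O(|u|^{-1/8})$. Also $\|Db_0\|\le|\beta|/\sqrt{U^2+|X|^2}$. So $V_l$, $DV_l$ and $Db$ equal $\kappa$ times the flat quantities in an orthonormal frame, up to errors which vanish at infinity and are uniformly small for large $U$. This gives (ii) and the boundedness assertions.

At $X=\Phi(x,y_1,y')$ we have $\hat X\cdot D\Phi\,\tilde b=(-|\beta|x+y'\cdot\tilde b')/|X|=\beta+o(1)$, where $\tilde b'$ is the $y'$-component of $\tilde b$. This gives (i).

By It\^o's formula and local uniqueness, $\Phi$ maps flat trajectories which stay in $\mathcal U_1$ to trajectories of the new flow. By continuity this holds for all of them simultaneously. If $i_0$ is large, the trajectories of Step 3 stay in $\mathcal U_1$, and (iii) follows.
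\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Apply Proposition \ref{model} with $m=1$, with $L<h$ close to $h$, and with $s=\min\{\chi/\sigma,\sqrt{2L}\}$. Then $\sigma(s+\sqrt{2L})$ is as close to $\beta_*$ as we wish. We can thus choose $v$ so that $\nu>-\gamma$, and so that $\nu>0$ if $|\beta|<\beta_*$. By dilating $F$ we arrange $\int F''^2\le\eps^2$.

Conditions (A1) and (A2$'$) follow from the proposition. For a projection $\Pi$, put $\omega=|\Pi e_1|^2\in[0,1]$. Inserting (ii) into \eqref{mu2}, and using $s^2\le2L$ and \eqref{parseval}, we get
\begin{gather*}
\mu\le L\omega+\tfrac12s^2\omega(1-\omega)+C\eps\le L\big(1-(1-\omega)^2\big)+C\eps\le L+C\eps,\\
\Big|\sum_l\zeta_l\,\hat X\cdot V_l\Big|=g^2\sigma s\,\omega+o(1)\le\chi+o(1).
\end{gather*}
Here $C$ depends only on $d$, $\sigma$ and $h$. So (G2) holds for small $\eps$.

If $d=2$, then (G1) holds too, because \eqref{mu1} tends to \eqref{mu2} with $\Pi=ee^T$ as $|x-y|\to0$. To obtain (G1) for $\chi=0$ in any dimension, take instead $m=n$, $s=0$, and $L<h/n$ close to $h/n$. In \eqref{mu1} we then have $\limsup\mu\le nL+C\eps$, and the covariation tends to zero.

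It remains to read off the conclusions from (iii), using stationarity of the increments. Fix $r$ and write $t=t_{i'}-t_i$. There are four cases.

If $\beta<0<\nu$, fix $i$ and let $i'\to\infty$. With probability at least $1/2$, a fixed ball contains a point which is at distance $(\nu+o(1))t$ from the origin after time $t$. This violates the inclusion in Theorem \ref{main}\,a). It also excludes a weak attractor, which would make $\sup_K|\phi_t|$ tight as $t\to\infty$ for every bounded $K$.

If $\beta<0$ and $\nu<0$, fix $i'$ with $|t_{i'}|$ large and let $i\to-\infty$. The trajectory starts at radius $(|\nu|+o(1))t<\gamma t$ and ends outside $\B_r$.

If $\beta>0$ and $\nu>0$, fix $i'$ and let $i\to-\infty$. If $\beta>0>\nu$, fix a large $i$ and let $i'\to\infty$. In both cases the trajectory starts outside $\B_r$ and ends in $\B_{\gamma t}$. By injectivity, $\B_{\gamma t}\not\subseteq\phi_t(\B_r)$.
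\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The upper bound is Corollary \ref{cor}. For the first lower bound, apply Proposition \ref{model} with $m=n$, $\sigma<\sigma_B$, $0<s<\sigma_L$, some $L'<L$ in place of $L$, and $\beta<0<\nu$. Take $F(y)=C_\ell\cos(sy/\sigma)F_0(y/\ell)$, where $F_0$ is a fixed bump function and $C_\ell$ normalizes $\int F'^2$. As $\ell\to\infty$, we have $\int F^2\to\sigma^2/s^2$ and $\int F''^2\to s^2/\sigma^2$. By (ii) and \eqref{parseval}, for each unit vector $e$ and up to errors $O(\eps)$,
\begin{gather*}
\|a(X,X)\|\le\max\Big\{\sigma^2,\ s^2\int F^2\Big\},\qquad e\cdot Db\,e\le L',\\
\Big\|\sum_l(DV_le)(DV_le)^T\Big\|\le\max\Big\{\sigma^2\int F''^2,\ s^2\Big\}.
\end{gather*}
For large $\ell$ and small $\eps$, this gives (A2) and, by integration along segments and Jensen's inequality, (A1), with the prescribed constants. As in the preceding proof there is no attractor. Since $|\beta|$ can be any positive number below $\sigma(s+\sqrt{2nL'})$, we conclude that $\beta_c\ge\sigma_B(\sigma_L+\sqrt{2nL})$.

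For the second lower bound we may assume, by rescaling space and time, that $\sigma_B=1$ and $\sigma_L=\sqrt3$. Let $\xi$ be uniform on the sphere of radius $\sqrt d$ in $\R^d$, and choose smooth functions $f_l$ with $\sum_lf_l(x)f_l(y)=\E\cos(\xi\cdot(x-y))$. Let $P=I-\hat x\hat x^T$. Let $\kappa(x)=\kappa_0(|x|/U)$, where $\kappa_0$ increases smoothly from $0$ to $1$ on $[1,2]$. For $-n<\beta<0$ put
$$V_l=\kappa\,(f_l\hat x-P\nabla f_l),\qquad b(x)=\beta x/\rho(x).$$
The drift has one-sided Lipschitz constant $0$. The odd moments of $\xi$ vanish, $\E\xi\xi^T=I$, and $\E[(\xi\cdot e)^2\xi\xi^T]=\frac d{d+2}(I+2ee^T)$ for unit vectors $e$. Hence $a(x,x)=\kappa^2I$ and
$$\Big\|\sum_l(DV_le)(DV_le)^T\Big\|\le\frac{3d}{d+2}+O(1/U).$$
So (A1) and (A2) hold for large $U$. The same identities give, for $|x|\ge2U$,
$$\sum_lDV_l\,V_l=-(\tr P)\,\hat x+P\hat x+O(1/|x|)=-n\hat x+O(1/|x|).$$
The radial drift in \eqref{inverse} thus tends to $|\beta|-n<0$. For small $c>0$, It\^o's formula applied to $\ee^{c\rho}$ yields $\sup_t\E\,\ee^{c\rho(\phi_t^{-1}(z))}<\infty$ for every $z$. So for each $z$ there is $R$ with $\P\{z\in\phi_t(\B_R)\}\ge1/2$ for all $t$. A weak attractor $A$ would then satisfy $\P\{\operatorname{dist}(z,A)\le1\}\ge1/2$ for every $z$, which is impossible for a compact set. Thus $\beta_c\ge n=n\sigma_B\sigma_L/\sqrt3$.

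Finally, let $M$ be the lower bound in the theorem. Then $n\sigma_L\le\sqrt3M$ and $2nL\le M^2$, so the upper bound is at most $(\sqrt3+\sqrt7)M$. For $d=2$ it is at most $2\sigma_L+\sqrt{2L}\le2M$. Both bounds tend to $\sqrt{2nL}$ as $\sigma_L\to0$.
\end{proof}

\section{Appendix}

The first lemma controls all starting times at once. As in \cite{DS}, the chaining has to be one-sided, because the inward drift may be unbounded.

\begin{lemma}\label{start}
Under the assumptions of Theorem \ref{main}\,a), fix $T>0$ and let
$$U_R=\sup_{0\le s\le T}\ \sup_{|x|\le R}|\phi_{s,T}(x)| .$$
Then $\E[(1+U_R)^d\ee^{\vartheta U_R}]\le C(1+R)^{2d}\ee^{\vartheta R}$ for all $R\ge0$.
\end{lemma}

\begin{proof}
It suffices to show, for every $q$ and all large $u$, that
\begin{equation}\label{tail}
\P\{U_R>R+1+u\}\le C_q(1+R+u)^d\ee^{-qu}.
\end{equation}
For $j\ge1$ put $u_j=u/(j(j+1))$, so that $\sum_ju_j=u$. Let $E_j$ be the event that $\rho(\phi_{s,t}(x))>\rho(x)+u_j$ for some $x\in\B_{R+1+u}$ and some dyadic subinterval $[s,t]$ of $[0,T]$ of length $2^{-j}T$. For dyadic $s\in(0,T)$, the interval $[s,T]$ is a concatenation of dyadic intervals of distinct lengths. Outside $\bigcup_jE_j$ we therefore have $\rho(\phi_{s,T}(x))\le R+1+u$ for $|x|\le R$. By continuity this extends to all $s\in[0,T]$.

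Cover $\B_{R+1+u}$ by cubes of side $\ell=2^{-j}\ee^{-u}$. For large $u$, uniformly in $j$, the event $E_j$ requires that for some interval and some cube either $\rho$ increases by $u_j/3$ along the trajectory of the centre, or the image has diameter at least $u_j/3$. The process $\rho(X_t)$ has bounded volatility and drift bounded above. Together with \eqref{apriori}, this gives for every $q'$
$$\P(E_j)\le C\,2^j(1+R+u)^d\ell^{-d}\big(\ee^{-c2^ju_j^2}+(\ell/u_j)^{q'}\big).$$
Summing over $j$ with $q'>q+d+1$ proves \eqref{tail}.
\end{proof}

The second lemma finds a trajectory with an exceptional radial gain.

\begin{lemma}\label{tournament}
Let $F$ be as in \eqref{parseval}, $s\ge0$, $0<L\le H<H'$ and $0<c_0<\sqrt{2H}$. Let
$$\dd\eta^z=-L\eta^z\dd t+s\sum_lF_l(\eta^z)\dd W^l,\quad\eta^z_0=z,\qquad N^z_t=\sum_l\int_0^tF_l'(\eta^z)\dd W^l .$$
Outside an event of probability $O(\ee^{-qT})$ for every $q$, there are $z_\pm\in[0,\ee^{H'T}]$ with $\pm N_T^{z_\pm}\ge c_0T$.
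\end{lemma}

\begin{proof}
We treat the plus sign; the other is identical. Fix an integer $J$ with $H+L/J<H'$, and divide $[0,T]$ into $J$ blocks of length $\tau=T/J$. Put $G=\lceil2\ee^{H\tau}\rceil$ and $D=T^3\ee^{L\tau}$. For large $T$, the interval $[0,\ee^{H'T}]$ contains $(2G)^J$ points at mutual distance at least $D$. We show that in each block a fraction $1/(2G)$ of the current trajectories can be retained so that each retained one has an $N$-increment of at least $c_0\tau$, and so that they are again $D$-separated at the end of the block. After $J$ blocks one trajectory remains, and it gives $z_+$.

Condition on the past at the beginning of a block. The noise term of each trajectory is a Brownian motion with variance parameter $s^2\int F^2$. So, except with probability $O(\ee^{-cT^3})$, every current trajectory stays within $T^2$ of the solution of $\dot\eta=-L\eta$ with the same initial value. While this is so, mutual distances are at least $T^3-2T^2$, and the standard Brownian motions $N^z$ have zero mutual covariation. Stop them when the bound first fails and continue them independently. By L\'evy's characterization we obtain independent Brownian motions, which agree with the original ones outside the exceptional event.

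Fix $H''$ with $c_0^2/2<H''<H$. For large $T$, each of these motions has an increment of at least $c_0\tau$ with probability at least $\ee^{-H''\tau}$. Divide the current points into consecutive groups of $G$. A given group contains no such increment with probability at most $\exp\{-\ee^{(H-H'')\tau}\}$, and there are $\ee^{O(T)}$ groups. Retain one successful point from every second group. At the end of the block, the retained points have mutual distance at least
$$GD\ee^{-L\tau}-2T^2\ge2D-2T^2\ge D ,$$
as required.
\end{proof}

\end{document}
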